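\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\he}{\hookrightarrow_h}
\newcommand{\sgen}[1]{\langle#1\rangle}
\newcommand{\dist}{\mathsf d}
\DeclareMathOperator{\Cay}{Cay}

\newtheorem{question}{Question}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Acylindrical actions of free-by-cyclic groups]{A short proof that free-by-cyclic groups have largest acylindrical actions}
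\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kudlinska and Petyt that coning off the maximal product subgroups of a finitely generated free-by-cyclic group yields a hyperbolic graph $X$ that carries the largest acylindrical action and detects Morse quasigeodesics. Their theorem also asserts that $X$ is a quasitree when the monodromy grows polynomially. We show that this assertion is false, and that it becomes true after coning off finitely many cyclic subgroups as well.
\end{abstract}
\maketitle

\section{Introduction}

Many groups become hyperbolic once their product regions are collapsed. For a mapping class group the result is the curve graph \cite{Bow08}, for a right-angled Artin group it is the extension graph \cite{KK14}, and every hierarchically hyperbolic group has an analogous space \cite{ABD21}. The actions on these spaces are acylindrical, are the \emph{largest} such actions in the sense of \cite{ABO19}, and recognise Morse geodesics.

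Kudlinska and Petyt added the finitely generated free-by-cyclic groups to this list \cite[Theorem~1.1]{KP25}. The purpose of this paper is to give a simpler proof of their theorem, and to correct one of its assertions.

We call $G$ \emph{free-by-cyclic} if it has a free normal subgroup $F$, of any rank, with $G/F\cong\Z$. A \emph{product} is a direct product of two infinite groups. As in \cite[Theorem~4.5]{KP25}, the subgroups to be coned off form a set $\cP$ of representatives for the conjugacy classes of maximal product subgroups. Given a finite generating set $S$, call $\cP$ \emph{tight} if $\bigcup\cP$ is bounded in $\Cay(G;S\cup\cP_0)$ for some finite $\cP_0\subset\cP$. This is automatic when there are finitely many classes. It is also no restriction, since we shall see that only a tight choice can give the largest action.

\begin{theorem}\label{thm:main}
Let $G$ be free-by-cyclic, with finite generating set $S$. Tight sets of representatives $\cP$ exist, and for each of them the graph $X=\Cay(G;S\cup\cP)$ has the following properties.
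\begin{enumerate}
\item $X$ is hyperbolic, and is unbounded unless $G$ is virtually a product.
\item The action on $X$ is acylindrical and dominates every acylindrical action of $G$ on a hyperbolic space.
\item A quasigeodesic of $\Cay(G;S)$ is Morse if and only if it is a quasigeodesic of $X$. The Morse gauge and the constants in $X$ control one another.
\end{enumerate}
\end{theorem}

This is all of \cite[Theorem~1.1]{KP25} except its last sentence, which says that $X$ is a quasitree when $F$ has finite rank and the monodromy grows polynomially. We do not prove that sentence, because it is false.

\begin{theorem}\label{thm:example}
Let $G=F(a,b,c,d)\rtimes_\phi\Z$, where $\phi$ is the unipotent, polynomially growing automorphism
\[
a\mapsto a,\qquad b\mapsto ba,\qquad c\mapsto ca^2,\qquad d\mapsto c^{-1}db^2c .
\]
For every collection $\cP$ of product subgroups, $\Cay(G;S\cup\cP)$ contains a quasiisometrically embedded hyperbolic plane. In particular, it is not a quasitree.
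\end{theorem}

The following statement replaces it. Triangular maps are defined in Section~\ref{sec:triangular}.

\begin{theorem}\label{thm:quasitree}
In Theorem~\ref{thm:main}, suppose that $F$ has finite rank and the monodromy grows polynomially. There is a finite set $\cC$ of cyclic subgroups such that $\Cay(G;S\cup\cP\cup\cC)$ is a quasitree with an acylindrical $G$-action.

Moreover, $X$ itself is a quasitree if a power of the monodromy has a triangular representative $f\colon\Gamma\to\Gamma$ that fixes a nontrivial element of $\pi_1(\Gamma,p)$ for every vertex $p$. This holds, for example, if $\Gamma$ is a rose.
\end{theorem}

Like \cite{KP25}, we reduce to polynomial growth by relative hyperbolicity, and then use the hierarchy of cyclic splittings that comes from a train track map \cite{Mac02,Hag19}. The argument of \cite{KP25} inducts on the degree of growth. It relies on the splitting of linearly growing mapping tori over $\Z^2$, on the acylindricity of the topmost splittings, and on the loxodromic behaviour of their edge groups. It then follows paths and quasigeodesics through a tree of thickened vertex spaces. We need none of this, because of two changes.

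First, we remove one edge at a time and cone off the centraliser of every edge group, \emph{even when it is cyclic}. The resulting graph has elements of $G$ as its vertices, much like the extension graph, and it retracts onto each vertex space by an explicit formula. It is a quasitree with an acylindrical action, for short combinatorial reasons. The surplus cones are then removed by the same lemma that handles the relatively hyperbolic structure.

Second, we never follow a Morse quasigeodesic through a splitting. We show instead that any two points are joined by a path that is short in $G$ and in $X$ at once. Morse detection follows from this in a few lines, by a form of the recurrence property of Morse geodesics \cite{DMS10,ADT17}. As observed in \cite{KP25}, it implies that $G$ is Morse local-to-global \cite[Theorem~4.18]{RST22}.

\subsection{Further questions}

The surface subgroup behind Theorem~\ref{thm:example} is stable, by Theorem~\ref{thm:main}(3), so the Morse boundary of that group contains a circle. Thus \cite[Theorem~1.4]{KP25}, which is deduced from the quasitree assertion, also fails for it.

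\begin{question}
For polynomially growing monodromy, is $X$ a quasitree whenever the Morse boundary of $G$ is totally disconnected?
\end{question}

\section{Preliminaries}

\subsection{Generating sets}

Generating sets are symmetric, and $S$ always denotes a finite one. We write $\dist_Z$ and $|\cdot|_Z$ for the word metric of $Z$, and $S\cup\cQ$ for the union of $S$ with the members of a collection $\cQ$. The symbol $\lesssim$ means inequality up to a multiplicative constant that does not depend on the points involved.

An action is \emph{acylindrical} if for each $\eps$ there are $R$ and $N$ such that at most $N$ elements move each of two given points by at most $\eps$, whenever those points are at least $R$ apart. The action on $\Cay(G;Z)$ \emph{dominates} an action with basepoint $y$ if $\dist(y,gy)\lesssim|g|_Z$, or equivalently if $Zy$ is bounded. We use the following fact \cite[Theorem~1.1 and \S7]{Osi16}.

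\begin{lemma}\label{lem:elliptic}
A product has bounded orbits in every acylindrical action on a hyperbolic space.
\end{lemma}

\begin{definition}
Let $S\subset Z\subset G$. The \emph{weight} of a path in $\Cay(G;Z)$ is the sum of the $S$-lengths of its labels. We call $Z$ \emph{efficient} if any $a,b\in G$ are joined by a path of length $\lesssim\dist_Z(a,b)$ and weight $\lesssim\dist_S(a,b)$. We call $Z$ \emph{good} if, in addition, $\Cay(G;Z)$ is hyperbolic and $G$ acts on it acylindrically.
\end{definition}

These properties are unaffected by changing $S$, or by adding finitely many elements to $Z$.

\subsection{Hyperbolically embedded subgroups}

Let $\cH=\{H_1,\dots,H_k\}$ be subgroups of $G$, and put $\hat\Gamma=\Cay(G;Z\sqcup H_1\sqcup\dots\sqcup H_k)$. Each coset $gH_i$ spans a complete subgraph $K(gH_i)$ whose edges are labelled by $H_i$. No edge lies in two of these subgraphs. One writes $\cH\he(G,Z)$ if $\hat\Gamma$ is hyperbolic and, for all $i$ and $n$, only finitely many elements of $H_i$ can be reached from $1$ by paths of length at most $n$ that use no edge of $K(H_i)$. We quote three general facts.

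\begin{enumerate}
\item[(H1)] If $\cH\he(G,Z)$, then each loop of length $n$ in $\hat\Gamma$ is a sum, mod $2$, of loops lying in subgraphs $K(gH_i)$ and of $\lesssim n$ \emph{relator} loops. The relator loops have bounded length, and their $\cH$-labels come from a fixed finite set. This is the linear relative isoperimetric inequality \cite[Theorem~4.24]{DGO17}.
\item[(H2)] Suppose that $\cH\he(G,Z)$ and that $G$ acts acylindrically on $\hat\Gamma$. If each $\Cay(H_i;W_i)$ is hyperbolic with an acylindrical $H_i$-action, then $\Cay(G;Z\cup\bigcup W_i)$ is hyperbolic with an acylindrical $G$-action \cite[\S5.2, Theorem~5.17 in the arXiv version]{ABO19}.
\item[(H3)] If $G=\sgen S$ is hyperbolic relative to $\cH$, then $\cH\he(G,S)$ and the $H_i$ are finitely generated and undistorted \cite[\S4.3]{DGO17}. The action on $\hat\Gamma$ is acylindrical \cite[Proposition~5.2]{Osi16}, and $\hat\Gamma$ is unbounded if $G$ is infinite and the $H_i$ are proper \cite{Osi06}.
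\end{enumerate}

\begin{lemma}\label{lem:uncone}
Suppose that $\cH\he(G,Z)$, where $S\subset Z$ and the $H_i$ are finitely generated and undistorted.
\begin{enumerate}
\item If $Z$ is finite, then $Z\cup\cH$ is efficient.
\item If $Z\cup\cH$ is good for $G$ and each $W_i$ is good for $H_i$, then $Z\cup\bigcup W_i$ is good for $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the moment let $W_i$ be any generating set of $H_i$, and put $Z'=Z\cup\bigcup W_i$. Let $\alpha$ be a path in $\hat\Gamma$ from $a$ to $b$, of length $\lesssim\dist_{Z'}(a,b)$, with at most one edge in each $K(gH_i)$. We claim that
\begin{equation}\label{eq:sum}
\sum_i\ \sum_{H_i\text{-labels }h\text{ of }\alpha}|h|_{W_i}\ \lesssim\ \dist_{Z'}(a,b).
\end{equation}
Let $\beta$ be a $Z'$-geodesic from $a$ to $b$, viewed in $\hat\Gamma$. Decompose the loop $\alpha\cup\beta$ by (H1), and restrict the decomposition to one $K(gH_i)$. It shows that the edge of $\alpha$ in this subgraph has its endpoints joined, within the subgraph, by an embedded path made of edges of $\beta$ and of the relator loops. Such edges have bounded $W_i$-length, and there are $\lesssim\dist_{Z'}(a,b)$ of them in all cosets together. This proves \eqref{eq:sum}.

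For (1), apply \eqref{eq:sum} to a geodesic of $\hat\Gamma$, with the $W_i$ finite.

For (2), only efficiency is not given by (H2). Take an efficient path $\alpha$ in $\hat\Gamma$. If two of its edges lie in one $K(gH_i)$, shortcut the subpath that they span by a single edge. This increases neither length nor weight, so we may assume that \eqref{eq:sum} applies. Now replace each $H_i$-edge by an efficient $W_i$-path. The length is controlled by \eqref{eq:sum}, and the weight by the undistortion of $H_i$.
\end{proof}

\subsection{Free-by-cyclic groups}

The following combines \cite[Theorems~1.1 and~6.1, Remark~6.2]{Lin25} with \cite{Gho23,DL22} and the transitivity of relative hyperbolicity \cite[Corollary~1.14]{DS05}.

\begin{theorem}\label{thm:relhyp}
A finitely generated free-by-cyclic group is hyperbolic relative to finitely many subgroups $F_n\rtimes\Z$ with polynomially growing monodromy.
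\end{theorem}

The next lemma is needed only to phrase the results in terms of maximal products.

\begin{lemma}\label{lem:maximal}
Each product subgroup of a free-by-cyclic group lies in a maximal one.
\end{lemma}

\begin{proof}
Recall that torsion-free virtually free groups are free \cite{Swa69}. In a product subgroup $P$, one factor meets $F$ trivially, so it is cyclic. The other factor contains a copy of $P\cap F$ with finite index, so it is free.

By Zorn's lemma, it suffices to show that the union $U$ of a chain of products is a product. If $U$ is abelian, then it is $\Z^2$. Otherwise, the centres of the nonabelian members of the chain are nested and embed in $G/F$, so they stabilise at a subgroup $U_0\cong\Z$. Then $U/U_0$ is torsion-free and virtually free, so $U\cong U_0\times U/U_0$.
\end{proof}

\subsection{Splittings of triangular groups}\label{sec:triangular}

A self-map $f$ of a finite connected graph $\Gamma$ is \emph{triangular} if it fixes the vertices and the edges can be listed so that $f(E_i)=E_iu_i$, with $u_i$ a possibly trivial loop in the earlier edges. Every polynomially growing outer automorphism has a power with a triangular representative \cite[Theorem~5.1.8 and Corollary~5.7.6]{BFH00}. This is all the train track theory that we use.

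We call the fundamental group $G=F\rtimes\Z$ of the mapping torus of $f$ a \emph{triangular group}. Let $\chi\colon G\to\Z$ be the projection, and call $t\in G$ \emph{vertical} if $\chi(t)=1$. Each vertex of $\Gamma$ sweeps out a loop in the mapping torus, giving a conjugacy class of vertical elements that we call a \emph{vertex class}.

The last edge of $\Gamma$ spans an annulus in the mapping torus. Cutting along this annulus gives an action of $G$ on a tree $T$, with one orbit of edges and no inversions. The vertex stabilisers $G_v$ are triangular groups on graphs with fewer edges. The stabiliser of an edge $e$ is generated by an element $t_e$ of a vertex class. So $F$ acts freely on edges, and $t_e$ is the only vertical element that fixes $e$. All inductions below are on the number of edges of $\Gamma$, starting from the trivial case $G=\Z$.

\begin{lemma}[{cf.\ \cite[Lemma~4.1]{Mut24}}]\label{lem:undistorted}
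The groups $G_v$, and the centralisers $C(t)$ of vertical elements, are finitely generated and undistorted. Each $C(t)$ is either $\sgen t$ or a product.
\end{lemma}

\begin{proof}
We have $C(t)=(C(t)\cap F)\times\sgen t$, and the fixed subgroup of an automorphism of $F$ is finitely generated \cite{Ger87}. So each of these groups has the form $K\rtimes\sgen t$, with $K\le F$ finitely generated and $t$ vertical. Closest-point projection $\pi\colon F\to K$ is coarsely Lipschitz. It coarsely commutes with conjugation by $t$, which is a quasiisometry of $F$ preserving $K$. Hence $t^nw\mapsto t^n\pi(w)$ is a Lipschitz retraction of $G$ onto $K\rtimes\sgen t$.
\end{proof}

Let $\Omega\subset T$ be a finite subtree that contains a base vertex $v_*$ and the set $Sv_*$. If $g_0,\dots,g_m$ is a path in $\Cay(G;S)$, then $\bigcup g_i\Omega$ is connected. Also, for each edge $e$, the set $\{g:e\subset g\Omega\}$ lies in a bounded neighbourhood of $\sgen{t_e}$. We use these remarks to prove a quantitative form of the uniqueness of vertical roots (compare \cite[Lemma~2.14]{DHKT}).

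\begin{lemma}\label{lem:diverge}
If $s\neq t$ are vertical, then $|n|\lesssim\dist_S(s^n,t^m)$ for all $m,n\in\Z$. In particular, $s$ and $t$ have no common nontrivial power.
\end{lemma}

\begin{proof}
If the inequality fails then, as $\chi$ is Lipschitz, $\dist_S(s^n,t^n)=o(n)$ along a sequence with $|n|\to\infty$. We show by induction that this forces $s=t$. Since $\dist_T(s^nv_*,t^nv_*)=o(n)$, the translation lengths of $s$ and $t$ on $T$ agree. If they are positive, then the two axes share a ray, along which $s$ and $t$ act in the same way. Then $s^{-1}t\in F$ fixes an edge, so $s=t$.

Otherwise $s$ and $t$ fix vertices $v$ and $w$, which we may assume lie in $\Omega$. Let $e_1,\dots,e_k$ be the edges of $[v,w]$. By the remarks above, a geodesic from $s^n$ to $t^n$ passes boundedly close to each $\sgen{t_{e_j}}$. Applying $\chi$ gives $\dist_S(s^n,t_{e_j}^n)=o(n)$. Consecutive terms of $s,t_{e_1},\dots,t_{e_k},t$ lie in a common vertex group, which is undistorted, so they are equal by induction.
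\end{proof}

For vertical $t$, let $\|t\|$ be its translation length on $T$. Let $A_t\subset T$ be its axis if $t$ is \emph{hyperbolic}, and its fixed tree if $t$ is \emph{elliptic}. The following is the usual commutator argument (compare \cite[Lemma~2.6]{KP25}).

\begin{lemma}\label{lem:overlap}
Let $s$ and $t$ be vertical. If $A_s\cap A_t$ contains a segment with more than $\|s\|+\|t\|$ edges, then $s$ and $t$ commute, and one of $A_s,A_t$ contains the other.
\end{lemma}

\begin{proof}
A commutator of $s^{\pm1}$ and $t^{\pm1}$ fixes an edge and lies in $F$, so it is trivial. If $t$, say, is hyperbolic, then it preserves $A_s$, so $A_t\subset A_s$. If both are elliptic, then they fix a common edge, so they are equal.
\end{proof}

\section{The triangular case}

Let $G$ be triangular. Let $\cV$ be a finite union of conjugacy classes of vertical elements that includes the vertex classes, and let $t_1,\dots,t_m$ represent its classes. Put $Z=S\cup\bigcup C(t_i)$. Let $\cC$ consist of those $C(t_i)$ that are cyclic, and let $\cQ$ consist of the others. This section proves the following.

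\begin{proposition}\label{prop:triangular}
The set $Z$ is good, $\Cay(G;Z)$ is a quasitree, and $\cC\he(G,S\cup\cQ)$.
\end{proposition}

\subsection{The construction}

Write $g\cdot x=gxg^{-1}$. A \emph{model} for $\cV$ is a connected $G$-invariant graph with vertex set $\cV$ and finitely many orbits of edges. Models exist because $G$ is finitely generated. By the Milnor--Schwarz argument, orbit maps are quasiisometries from $\Cay(G;Z)$ to any model. We now choose a model adapted to $T$.

There are finitely many orbits of pairs $(t,v)$ with $t\in\cV$ and $v$ a vertex of $A_t$. This is clear for hyperbolic $t$. For elliptic $t$, the tree $A_t$ is either a point or a union of edges $e$ with $t_e=t$, and the pairs $(t_e,e)$ form one orbit. It follows that $\cV\cap G_v$ is a finite union of $G_v$-classes, so the inductive hypotheses apply to it.

Choose models $Y_v$ for the sets $\cV\cap G_v$, equivariantly in $v$. By adding finitely many orbits of edges, arrange that $t_e$ and $t_{e'}$ are equal or adjacent in $Y_v$ whenever $e,e'$ are the two edges at $v$ of the axis of a hyperbolic element of $\cV$. Let $Y$ be the union of the $Y_v$, together with an edge from each hyperbolic $t\in\cV$ to $t_e$ for each edge $e\subset A_t$. This is a model for $\cV$, and we write $\dist$ for its metric. Define $\rho_v\colon Y\to Y_v$ on vertices by
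\[
\rho_v(t)=\begin{cases}t&\text{if }tv=v,\\ t_e&\text{if }e\text{ is the first edge of }[v,tv].\end{cases}
\]

\begin{lemma}\label{lem:model}
The graph $Y$ has the following properties.
\begin{enumerate}
\item If $x,y$ are adjacent, then $A_x\cap A_y\neq\emptyset$. If $e\subset A_x$, then $\dist(x,t_e)\le1$.
\item If $w\ne v$, then $\rho_v(Y_w)=\{t_e\}$, where $e$ is the first edge of $[v,w]$.
\item An edge that $\rho_v$ does not collapse either lies in $Y_v$, or has a hyperbolic endpoint $t$ with $v\in A_t$. In the second case, its image is an edge joining two neighbours of $t$.
\end{enumerate}
In particular, $\rho_v$ is a $1$-Lipschitz retraction, and $Y_v$ is isometrically embedded in $Y$.
\end{lemma}

\begin{proof}
Item (1) is immediate. For (2), let $t$ fix $w$. Either $t$ fixes $v$, and then $t=t_e$, or $[v,tv]$ begins with $e$. For (3), it remains to consider an edge from a hyperbolic $t$ to $t_e$. If $v\notin A_t$, then both ends map to $t_{e'}$, where $e'$ is the first edge from $v$ towards $A_t$. If $v\in A_t$, then each end maps to $t_{e'}$ for one of the two edges $e'$ of $A_t$ at $v$.
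\end{proof}

We use the following notation for elliptic $x,y\in\cV$. Let $J$ be a segment from $A_x$ to $A_y$, with vertices $v_0,\dots,v_k$ and edges $e_1,\dots,e_k$. Put
\[
x_0=x,\qquad x_j=t_{e_j}\quad(1\le j\le k),\qquad x_{k+1}=y .
\]
Then $\rho_{v_j}(x)=x_j$ and $\rho_{v_j}(y)=x_{j+1}$. If $\beta$ is any path from $x$ to $y$, then by Lemma~\ref{lem:model}(1) the trees $A_z$ with $z\in\beta$ cover $J$. So $\beta$ passes within distance $1$ of every $x_j$. Finally, fix $B=1+2\max\|t_i\|$, so that Lemma~\ref{lem:overlap} applies to any overlap of $B$ edges.

\subsection{Quasitree and acylindricity}

Every vertex of $Y$ is within distance $1$ of an elliptic one, so in the next two proofs it suffices to consider elliptic $x$ and $y$.

\begin{lemma}\label{lem:quasitree}
$Y$ is a quasitree.
\end{lemma}

\begin{proof}
By Manning's bottleneck criterion \cite{Man05}, a graph is a quasitree exactly when, for some $\Delta$, any two vertices are joined by a path that lies in the $\Delta$-neighbourhood of every path between them. By induction there are such paths $p_j$ in $Y_{v_j}$ from $x_j$ to $x_{j+1}$, with uniform $\Delta$, and we take $p_j$ constant if $x_j=x_{j+1}$.

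Let $\beta$ be any path in $Y$ from $x$ to $y$. Then $\rho_{v_j}\beta$ joins $x_j$ to $x_{j+1}$. If these points differ, then $\rho_{v_j}\beta$ lies in the $1$-neighbourhood of $\beta$, by Lemma~\ref{lem:model}(3). So $p_0p_1\cdots p_k$ lies in the $(\Delta+1)$-neighbourhood of $\beta$.
\end{proof}

\begin{lemma}\label{lem:acylindrical}
The action of $G$ on $Y$ is acylindrical.
\end{lemma}

\begin{proof}
Let $D$ be the set of elements that move both $x$ and $y$ by at most $\eps$. Since $Y$ is hyperbolic and the $x_j$ lie near a geodesic from $x$ to $y$, there is an integer $\eps'=\eps'(\eps)$ such that $D$ moves each $x_j$ by at most $\eps'$. By induction, let $R>2\eps'$ and $N$ be acylindricity constants for $\eps'$ in all the $Y_v$.

Suppose first that $\dist(x_j,x_{j+1})\ge R$ for some $j$. If $g\in D$ moved $v_j$, then $\rho_{v_j}$ would identify $g\cdot x_j$ with $g\cdot x_{j+1}$, giving $\dist(x_j,x_{j+1})\le2\eps'$. So $D\subset G_{v_j}$, and $|D|\le N$.

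Now suppose that $\dist(x_j,x_{j+1})<R$ for all $j$. Let $U_x$ be the subtree $\bigcup\{A_z:\dist(x,z)\le\eps\}$, and define $U_y$ likewise. An edge $e\subset U_x$ has $\dist(x,t_e)\le\eps+1$. So if $\dist(x,y)>2(\eps+1+R)+BR+2$, then $U_x$ and $U_y$ are disjoint, and the bridge $I=e_p\cdots e_q\subset J$ between them has $\dist(x_p,x_q)>BR+2$. Thus $I$ has more than $B$ edges and lies in no $A_z$.

Call a segment of $B+1$ edges a \emph{corner} if it lies in no $A_z$ with $z\in\cV$. Then $I$ contains a corner $\sigma$. For otherwise, choose $A_z$ containing as long an initial segment of $I$ as possible. The last $B$ edges of that segment and the next edge of $I$ lie in some $A_{z'}$. Lemma~\ref{lem:overlap} gives $A_z\subset A_{z'}$, a contradiction. Moreover, no nontrivial element fixes $\sigma$ pointwise, since by Lemma~\ref{lem:diverge} all edges of $\sigma$ would then have the same $t_e$.

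Let $g\in D$. The segment $g^{-1}J$ runs from $U_x$ to $U_y$, so it traverses $I$. Hence $g\sigma$ is a corner in $J$, oriented along $J$, and it determines $g$. If $\sigma$ starts with $e_i$, then $g\sigma$ starts with an edge $e_j$ such that $\dist(x_i,x_j)\le\eps'$. The first and last of these edges $e_j$ give vertices of $Y$ at distance at most $2\eps'$, so all of them are covered by $2\eps'+1$ trees $A_z$. A corner in $J$ whose first edge is in $A_z$ must start with one of the last $B$ edges of $A_z\cap J$. Therefore $|D|\le(2\eps'+1)B$.
\end{proof}

\subsection{Efficiency}

\begin{lemma}\label{lem:efficient}
$Z$ is efficient.
\end{lemma}

\begin{proof}
Say that $z\in\cV$ is \emph{short at} $g\in G$ if $g^{-1}\cdot z$ lies in a fixed finite set, which is taken large enough for the finitely many requirements below. Call $(g,g')$ a \emph{step} if some $z$ is short at both. In that case $g^{-1}g'=uhu'$, with $h$ in some $C(t_i)$ and $u,u'$ of bounded $S$-length. Pairs at bounded $S$-distance are steps.

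Fix $o\in Y_{v_*}$. Given $a,b\in G$, put $x=a\cdot o$, $y=b\cdot o$ and $J=[av_*,bv_*]$. Let $\beta$ be a geodesic of $Y$ from $x$ to $y$, and let $n\lesssim\dist_Z(a,b)$ be its length. It suffices to join $a$ to $b$ by $\lesssim n+1$ steps of total $S$-length $\lesssim\dist_S(a,b)+1$.

On an $S$-geodesic from $a_0=a$ to $a_{k+1}=b$, let $a_j$ be the first vertex with $e_j\subset a_j\Omega$. The $a_j$ occur in order, and $x_j$ is short at $a_j$. Cut $J$ into as few \emph{blocks} as possible, each contained in some $A_z$ with $z\in\beta$. There are at most $n+1$ blocks. Call their endpoints, including $v_0$ and $v_k$, \emph{cuts}. By minimality, each $A_z$ with $z\in\beta$ contains at most two cuts. So by Lemma~\ref{lem:model}, each edge of $\beta$ is collapsed by $\rho_v$ for all but at most two cuts $v$, and
\begin{equation}\label{eq:cuts}
\sum_{v_j\text{ a cut}}\dist(x_j,x_{j+1})\le 2n .
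\end{equation}

\emph{Crossing a cut $v_j$.} After a translation, $v_j$ is one of at most two fixed vertices. Then $a_j$ and $a_{j+1}$ lie boundedly close to $G_{v_j}$, and $x_j$ and $x_{j+1}$ are short at the corresponding elements of $G_{v_j}$. As $G_{v_j}$ is undistorted and $Y_{v_j}$ is isometrically embedded, induction joins $a_j$ to $a_{j+1}$ by $\lesssim\dist(x_j,x_{j+1})+1$ steps of total length $\lesssim\dist_S(a_j,a_{j+1})+1$.

\emph{Crossing a block $e_i\cdots e_j\subset A_z$.} If $x_i=x_j$, then $(a_i,a_j)$ is a step. Otherwise $z$ is hyperbolic. Let $l\in(i,j]$ be least with $x_l\ne x_i$. Then $l-i<B$, as otherwise $x_i$ would commute with $z$ by Lemma~\ref{lem:overlap}, and so would fix $A_z$. Hence some translation takes $(z,e_i,e_l)$ to one of finitely many triples. After that translation, $z$ and $x_i$ are short at $1$, while $a_i$ and $a_l$ lie near $\sgen{x_i}$ and $\sgen{x_l}$. Lemma~\ref{lem:diverge} then gives $|a_i|_S\lesssim\dist_S(a_i,a_l)+1$.

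Translating back, we have found $c\in G$, at which $z$ and $x_i$ are short, with $\dist_S(a_i,c)\lesssim\dist_S(a_i,a_j)+1$. The same argument gives $c'$ at the other end of the block. Then $a_i,c,c',a_j$ are three steps of total length $\lesssim\dist_S(a_i,a_j)+1$.

Concatenate these sequences. The number of steps is $\lesssim n+1$ by \eqref{eq:cuts}, and the total length is $\lesssim\dist_S(a,b)+n+1\lesssim\dist_S(a,b)+1$.
\end{proof}

\subsection{Cyclic centralisers}

Let $t\in\cV$ have $C(t)=\sgen t$. An \emph{angle} at $t$ is a function $\theta\colon\cV\smallsetminus\{t\}\to\R$, with $\theta(t\cdot x)=\theta(x)+1$, that changes by a bounded amount along each edge of a model that avoids $t$. It then has the following property.
\begin{equation}\label{eq:angle}
\text{For fixed }x,y\in\cV,\text{ the function }g\mapsto\theta(g\cdot x)-\theta(g\cdot y)\text{ is bounded where defined.}
\end{equation}
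Indeed, the $g$-translate of a fixed path from $x$ to $y$ avoids $t$ unless $g$ lies in one of finitely many cosets $\sgen tg_0$, and the function is constant on each such coset. In particular, being an angle does not depend on the model.

\begin{lemma}\label{lem:angle}
There is an angle at $t$.
\end{lemma}

\begin{proof}
If $t$ is hyperbolic, identify $A_t$ with $\R$ so that $t$ adds $1$. No other $x\in\cV$ commutes with $t$, so the projection of $A_x$ to $A_t$ has fewer than $B$ edges. Let $\theta(x)$ be its least point. This works by Lemma~\ref{lem:model}(1).

If $t$ is elliptic, then $A_t$ is finite, because $C(t)$ acts on it both trivially and cofinitely. By induction there is an angle $\theta_v$ at $t$ in $Y_v$ for each vertex $v\in A_t$. Suppose that $x\neq t$ is not a hyperbolic neighbour of $t$. Then $A_x$ shares no edge with $A_t$, so it projects to a single vertex $v\in A_t$, and $\rho_v(x)\neq t$. Put $\theta(x)=\theta_v(\rho_v(x))$. Adjacent vertices of this kind give the same $v$, so their values differ boundedly.

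If $x$ is a hyperbolic neighbour of $t$, then by Lemma~\ref{lem:model}(2) the function $\theta$ takes at most two values on the other neighbours of $x$, one for each ray of $A_x\smallsetminus A_t$. Let $\theta(x)$ be the smaller. There are finitely many $\sgen t$-orbits of such $x$, so the two values differ boundedly.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:triangular}]
By Lemmas~\ref{lem:quasitree}--\ref{lem:efficient}, only the finiteness condition for $\cC\he(G,S\cup\cQ)$ remains. Let $t$ be one of the $t_i$ with cyclic centraliser, and let $\theta$ be an angle at $t$. Put $\Theta(t^n)=n$, and put $\Theta(g)=\theta(g\cdot t)$ for $g\notin\sgen t$. By \eqref{eq:angle}, for each fixed $x$ the difference $\Theta(g)-\theta(g\cdot x)$ is bounded where defined.

Consider an edge from $g$ to $gh$ that is not in $K(\sgen t)$. If its label $h$ comes from $C(t_j)$, then $g\cdot t_j=gh\cdot t_j\ne t$, and we take $x=t_j$. If $h\in S$ and some endpoint, say $gh$, is outside $\sgen t$, we take $x=h\cdot t$. In both cases $\Theta(gh)-\Theta(g)$ is bounded, and in the remaining case it equals $\chi(h)$. So a path from $1$ to $t^n$ with no edge in $K(\sgen t)$ has length $\gtrsim|n|$.
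\end{proof}

\section{The general case}

\begin{proposition}\label{prop:good}
Every finitely generated free-by-cyclic group $G$ has a finite set $\cQ$ of finitely generated, undistorted product subgroups such that $S\cup\cQ$ is good.
\end{proposition}

\begin{proof}
If $G$ is triangular, take $\cQ$ from Proposition~\ref{prop:triangular}. Apply Lemma~\ref{lem:uncone}(2) to $\cC$, with each $W_i$ finite, and use Lemma~\ref{lem:undistorted}.

If $G=F_n\rtimes\Z$ has polynomially growing monodromy, then it has a triangular normal subgroup $G_0=F_n\rtimes k\Z$ of finite index. Take the set $\cQ$ for $G_0$, a finite generating set $S_0$ of $G_0$, and a transversal $U\ni1$. For $u\in U$ and $Q\in\cQ$, the product $uQu^{-1}$ is bounded in $\Cay(G_0;S_0\cup\cQ)$, by Lemma~\ref{lem:elliptic}. Since $guq=g(uqu^{-1})u$, the retraction $gu\mapsto g$ from $\Cay(G;S\cup\cQ)$ to $\Cay(G_0;S_0\cup\cQ)$ is Lipschitz. So the inclusion is a quasiisometry, and hyperbolicity and efficiency pass to $G$. Acylindricity does too, because two elements of one coset that move a pair of points by at most $\eps$ differ by an element of $G_0$ that moves them by at most $2\eps$.

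In general, let $\cH$ be given by Theorem~\ref{thm:relhyp}. Then $S\cup\cH$ is good, by (H3) and Lemma~\ref{lem:uncone}(1). Apply Lemma~\ref{lem:uncone}(2) to the good generating sets just found for the members of $\cH$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1) and (2)]
Let $X_0=\Cay(G;S\cup\cQ)$. By Lemma~\ref{lem:elliptic}, the action on $X_0$ dominates every acylindrical action on a hyperbolic space.

We next compare $X_0$ with $X$. Each product subgroup has bounded orbits in the hyperbolic graph $X_0$, so it has an orbit of uniformly bounded diameter \cite[Lemma~III.$\Gamma$.3.3]{BH99}. It is therefore conjugate into a fixed ball, and we can choose $\cP$ with $\bigcup\cP$ bounded in $X_0$. For any choice of $\cP$, Lemma~\ref{lem:maximal} shows that $\bigcup\cQ$ is bounded in $\Cay(G;S\cup\cP_0)$ for some finite $\cP_0\subset\cP$. Hence $\cP$ is tight if and only if $\bigcup\cP$ is bounded in $X_0$. This holds if and only if $X$ dominates $X_0$, and in that case the two word metrics are bilipschitz equivalent.

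It remains to prove that $X_0$ is unbounded if $G$ is not virtually a product. If the peripheral subgroups in Theorem~\ref{thm:relhyp} are proper, this follows from (H3). Otherwise we may pass to $G_0$, and so assume that $G$ is triangular and not cyclic. If $G$ fixes a vertex of $T$, then it is triangular on a smaller graph, so we may also assume that it acts minimally on $T$.

The $t_e$ are not all equal, since otherwise $G=F\times\sgen{t_e}$. By Lemma~\ref{lem:diverge}, some segment of $T$ therefore has trivial pointwise stabiliser. Also $G$ fixes no end, for then each $t_e$ would fix the ray from $e$ to that end, and the $t_e$ would all agree. A group that is not virtually cyclic and has such a minimal action on a tree is acylindrically hyperbolic \cite[Theorem~2.1]{MO15}. So its largest acylindrical action is unbounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quasitree}]
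Apply Proposition~\ref{prop:triangular} to $G_0$, taking $\cV$ to be the set of $G$-conjugates of elements of the vertex classes. Then $G$ permutes the $G_0$-conjugacy classes of the subgroups in $\cQ\cup\cC$. So the finite-index argument of Proposition~\ref{prop:good} applies to $\cQ\cup\cC$, and $\Cay(G;S\cup\cQ\cup\cC)$ is a quasitree with an acylindrical action. By the previous proof, we may replace $\cQ$ by $\cP$. Under the extra hypothesis on $f$, no element of $\cV$ has cyclic centraliser in $G_0$, so $\cC$ is empty. For a rose the hypothesis holds because $f$ fixes the first edge.
\end{proof}

\section{Morseness}

A quasigeodesic $\gamma$ is \emph{$M$-Morse} if every $(\lambda,\mu)$-quasigeodesic with endpoints on $\gamma$ stays within $M(\lambda,\mu)$ of $\gamma$. Theorem~\ref{thm:main}(3) follows from Proposition~\ref{prop:good} and the next result, which holds for any finitely generated group.

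\begin{proposition}
Let $\cQ$ be a finite set of finitely generated, undistorted product subgroups of $G$ such that $Z=S\cup\cQ$ is good. A quasigeodesic $\gamma$ of $\Cay(G;S)$ is Morse if and only if it is a quasigeodesic of $\Cay(G;Z)$, with uniform constants in both directions.
\end{proposition}

\begin{proof}
For any acylindrical action of $G$ on a hyperbolic space, a quasigeodesic of $G$ whose image under an orbit map is a quasigeodesic is Morse, with gauge depending only on the constants \cite[Lemma~4.6]{CCS23}.

Conversely, let $\gamma$ be $M$-Morse. We may assume that $S$ contains generators for each member of $\cQ$. For each $r$, the cosets of members of $\cQ$ meet the $r$-neighbourhood of $\gamma$ in sets of uniformly bounded diameter. This is standard: two distant points of an undistorted product are joined by uniform quasigeodesics that are far from each other, whereas two points near $\gamma$ are not.

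Let $a,b$ be vertices of $\gamma$, and put $\ell=\dist_S(a,b)$. By efficiency and undistortion, there is a uniform $\lambda\ge1$ and a path $\alpha$ in $\Cay(G;S)$ from $a$ to $b$ with the following properties. Its length is at most $\lambda\ell/2$, and it consists of $n\lesssim\dist_Z(a,b)$ pieces, each of which is a single edge or lies in a coset of a member of $\cQ$.

Shrink the edges of $\alpha$ to length $1/\lambda$, and let $\alpha'$ be a geodesic from $a$ to $b$ in the new metric. In the old metric $\alpha'$ is a $(\lambda,0)$-quasigeodesic, so it lies within $r=M(\lambda,0)$ of $\gamma$. It has at least $\ell$ edges, and its new length is at most $\ell/2$. So at least $\ell/2$ of its edges belong to $\alpha$. But each piece of $\alpha$ has boundedly many distinct edges within $r$ of $\gamma$. Hence $\dist_S(a,b)=\ell\lesssim n\lesssim\dist_Z(a,b)$.
\end{proof}

\section{A hyperbolic plane}

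Let $G$ be the group of Theorem~\ref{thm:example}, with stable letter $t$ satisfying $tgt^{-1}=\phi(g)$. The automorphism $\phi$ is unipotent on homology, and it grows at most quadratically. Put $z=ct$. Then $G$ is an HNN extension of Gersten's group $L$ \cite{Ger94}:
\[
L=\sgen{a,t,b,c\mid [a,t]=1,\ b^{-1}tb=at,\ c^{-1}tc=a^2t},\qquad
G=\sgen{L,d\mid d^{-1}zd=b^2z}.
\]
Killing $a$ and $t$ gives a homomorphism
\[
r\colon G\to\Sigma=\sgen{b,c,d\mid d^{-1}cd=b^2c}.
\]
Here $\Sigma$ is the fundamental group of the closed surface of Euler characteristic $-1$, and $r(L)$ is free on $b$ and $c$. The assignment $b\mapsto b$, $c\mapsto z$, $d\mapsto d$ is a section of $r$.

\begin{lemma}\label{lem:kill}
Every subgroup $V\cong\Z^2$ of $G$ lies in the kernel of $r$.
\end{lemma}

\begin{proof}
When $V$ acts on a tree, it either fixes a vertex or translates along a line that some nontrivial element fixes pointwise.

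First let $V\le L$, and use the Bass--Serre tree of $L$ with vertex group $\sgen{a,t}$. Elliptic elements are killed by $r$. At the base vertex, the outgoing edges labelled $b$, $c$, $b^{-1}$, $c^{-1}$ have stabilisers $\sgen t$, $\sgen t$, $\sgen{at}$, $\sgen{a^2t}$ respectively. So along a line fixed by a nontrivial element, each $b$ is followed by $b^{-1}$, each $c$ by $c^{-1}$, and each inverse letter by $b$ or $c$. The label of such a line is thus a product of words $bb^{-1}$ and $cc^{-1}$. Hence $r$ also kills every element that translates along it.

It now suffices to show that every $V\le G$ fixes a vertex in the splitting of $G$ with vertex group $L$. If not, a nontrivial element fixes two distinct edges at the vertex $L$. The images $c$ and $b^2c$ of the edge generators are independent in the abelianisation of $r(L)$. It follows that for some $u\in\{z,b^2z\}$ and $k\neq0$, an element $g\in L\smallsetminus\sgen u$ commutes with $u^k$. As $r(u)$ is primitive in $r(L)$, we have $r(g)\in\sgen{r(u)}$. After multiplying $g$ by a power of $u$, we may assume that $r(g)=1$. Then $\sgen{g,u^k}\cong\Z^2$ is a subgroup of $L$ that $r$ does not kill, contrary to the previous paragraph.
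\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
As $G$ is torsion-free, every product subgroup is generated by copies of $\Z^2$, so it is killed by $r$. Thus $r$ is a Lipschitz map from $\Cay(G;S\cup\cP)$ to $\Sigma$ with its word metric. The section is a Lipschitz right inverse, so it is a quasiisometric embedding of $\Sigma$. Finally, $\Sigma$ is quasiisometric to the hyperbolic plane.
\end{proof}

\begin{remark}
The step that fails in the proof of \cite[Proposition~3.6]{KP25} is the claim that each excursion of a path outside a thickened vertex space ends near where it began. In our example the edge group is loxodromic on both sides, and an excursion through a half-plane of $\Sigma$ can return arbitrarily far away. In $Y$, the cone on the cyclic centraliser is what prevents this.
\end{remark}

\begin{thebibliography}{DGO17}
\footnotesize

\bibitem[ABD21]{ABD21} C.~Abbott, J.~Behrstock and M.~Durham. Largest acylindrical actions and stability in hierarchically hyperbolic groups. \emph{Trans. Amer. Math. Soc. Ser. B} 8, 2021.

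\bibitem[ABO19]{ABO19} C.~Abbott, S.~Balasubramanya and D.~Osin. Hyperbolic structures on groups. \emph{Algebr. Geom. Topol.} 19, 2019. arXiv:1710.05197.

\bibitem[ADT17]{ADT17} T.~Aougab, M.~Durham and S.~Taylor. Pulling back stability with applications to $\mathrm{Out}(F_n)$ and relatively hyperbolic groups. \emph{J. Lond. Math. Soc.} 96, 2017.

\bibitem[BFH00]{BFH00} M.~Bestvina, M.~Feighn and M.~Handel. The Tits alternative for $\mathrm{Out}(F_n)$, I. \emph{Ann. of Math.} 151, 2000.

\bibitem[BH99]{BH99} M.~Bridson and A.~Haefliger. \emph{Metric spaces of non-positive curvature}. Springer, 1999.

\bibitem[Bow08]{Bow08} B.~Bowditch. Tight geodesics in the curve complex. \emph{Invent. Math.} 171, 2008.

\bibitem[CCS23]{CCS23} R.~Charney, M.~Cordes and A.~Sisto. Complete topological descriptions of certain Morse boundaries. \emph{Groups Geom. Dyn.} 17, 2023.

\bibitem[DGO17]{DGO17} F.~Dahmani, V.~Guirardel and D.~Osin. Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces. \emph{Mem. Amer. Math. Soc.} 245, 2017.

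\bibitem[DHKT25]{DHKT} F.~Dahmani, S.~Hughes, M.~Kudlinska and N.~Touikan. Free-by-cyclic groups are conjugacy separable. arXiv:2509.22346.

\bibitem[DL22]{DL22} F.~Dahmani and R.~Li. Relative hyperbolicity for automorphisms of free products and free groups. \emph{J. Topol. Anal.} 14, 2022.

\bibitem[DMS10]{DMS10} C.~Dru\c{t}u, S.~Mozes and M.~Sapir. Divergence in lattices in semisimple Lie groups and graphs of groups. \emph{Trans. Amer. Math. Soc.} 362, 2010.

\bibitem[DS05]{DS05} C.~Dru\c{t}u and M.~Sapir. Tree-graded spaces and asymptotic cones of groups. \emph{Topology} 44, 2005.

\bibitem[Ger87]{Ger87} S.~Gersten. Fixed points of automorphisms of free groups. \emph{Adv. Math.} 64, 1987.

\bibitem[Ger94]{Ger94} S.~Gersten. The automorphism group of a free group is not a CAT(0) group. \emph{Proc. Amer. Math. Soc.} 121, 1994.

\bibitem[Gho23]{Gho23} P.~Ghosh. Relative hyperbolicity of free-by-cyclic extensions. \emph{Compos. Math.} 159, 2023.

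\bibitem[Hag19]{Hag19} M.~Hagen. A remark on thickness of free-by-cyclic groups. \emph{Illinois J. Math.} 63, 2019.

\bibitem[KK14]{KK14} S.~Kim and T.~Koberda. The geometry of the curve graph of a right-angled Artin group. \emph{Internat. J. Algebra Comput.} 24, 2014.

\bibitem[KP25]{KP25} M.~Kudlinska and H.~Petyt. Largest acylindrical actions of free-by-cyclic groups. arXiv:2512.05293, version of December 2025.

\bibitem[Lin25]{Lin25} M.~Linton. The geometry of subgroups of mapping tori of free groups. arXiv:2510.03145.

\bibitem[Mac02]{Mac02} N.~Macura. Detour functions and quasi-isometries. \emph{Q. J. Math.} 53, 2002.

\bibitem[Man05]{Man05} J.~Manning. Geometry of pseudocharacters. \emph{Geom. Topol.} 9, 2005.

\bibitem[MO15]{MO15} A.~Minasyan and D.~Osin. Acylindrical hyperbolicity of groups acting on trees. \emph{Math. Ann.} 362, 2015.

\bibitem[Mut24]{Mut24} J.~P.~Mutanguha. On polynomial free-by-cyclic groups. arXiv:2412.16150.

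\bibitem[Osi06]{Osi06} D.~Osin. Elementary subgroups of relatively hyperbolic groups and bounded generation. \emph{Internat. J. Algebra Comput.} 16, 2006.

\bibitem[Osi16]{Osi16} D.~Osin. Acylindrically hyperbolic groups. \emph{Trans. Amer. Math. Soc.} 368, 2016.

\bibitem[RST22]{RST22} J.~Russell, D.~Spriano and H.~C.~Tran. The local-to-global property for Morse quasi-geodesics. \emph{Math. Z.} 300, 2022.

\bibitem[Swa69]{Swa69} R.~Swan. Groups of cohomological dimension one. \emph{J. Algebra} 12, 1969.

\end{thebibliography}
\end{document}
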